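\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\test}{\mathcal{C}_c^\infty(\real^d)}
\newcommand{\domain}{\mathscr{D}(\cA)}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\hess}{\mathbf{H}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\dtail}[1]{\overline{\overline{#1}}}

\begin{document}

\title{\bfseries A short proof of the distributional equation for\\ infinitesimally invariant measures of L\'evy-type operators}
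\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Behme and Oechsler that characterizes infinitesimally invariant measures of L\'evy-type operators by a distributional equation. It rests on one identity: passing from a measure to its integrated radial tail is the transpose of integrating a function along rays. The theorem is obtained in full generality, with one sign of the preprint corrected. As a complement, its hypothesis on the measure is shown to hold automatically for a suitable splitting of the jumps, under mild conditions on the local coefficients.
\end{abstract}

\section{Introduction}

The equilibria of a Markov process are usually sought through its generator, since the transition probabilities are rarely explicit. If the domain of an operator $\cA$ contains $\test$, a measure $\eta$ on $\real^d$, finite or not, is called \textbf{infinitesimally invariant} when
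\begin{equation}\label{eq_inv}
\cA f\in L^1(\eta)\quad\text{and}\quad \int \cA f\,\diff\eta=0\qquad\text{for all } f\in\test.
\end{equation}
For L\'evy-type operators, Behme and Oechsler \cite[Thm.~4.2]{BO} turned \eqref{eq_inv} into a distributional equation in which the jumps enter through integrated tails of the jump kernel. Their theorem allows any dimension, state-dependent jumps, and singular or infinite measures. We reprove it here in that generality.

Several related computations are known in narrower settings. Sakhnovich \cite{Sak} writes generators of one-dimensional L\'evy processes in convolution form. Huang, Zhou and Duan \cite[Sec.~2.1]{HZD} use the first-order Taylor formula to put the forward equation in divergence form, for finite jump activity and smooth densities; see also \cite[App.~A]{HZ}. Knopova, Mokanu and Schilling \cite[Thm.~3.3]{KMS} give a direct Fourier derivation of a Volterra-type equation for invariant densities. They treat a variable drift and a fixed L\'evy measure whose large jumps have a first moment. For the general theorem we know of no earlier proof other than that of \cite{BO}.

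That proof first selects polar decompositions with integrable radial parts, and then shows that the tails are well defined \cite[Lems.~3.3 and 3.5]{BO}. Next it rewrites the medium and the small jumps by two separate Fubini computations with signed integrands \cite[Lem.~3.6]{BO}. Finally it converts radial derivatives into Cartesian ones by differentiating $y/|y|$. We replace these steps by the identity
\[
\int g\,\diff\overline m=\int Jg\,\diff m,\qquad g\geq 0,
\]
where $\overline m$ is the integrated radial tail of $m$, and $J$ is integration along rays from the origin. The double-integrated tail is the tail of the tail, so it needs no computation of its own. The identity shows that the tails are well defined. For the indicator of a ball it supplies all the integrability we need, and for a derivative of a test function it gives the equation.

The basic tools, Tonelli's theorem and the fundamental theorem of calculus on rays, are those of \cite{BO}. A form of the identity for indicator functions also occurs in the proof of \cite[Lem.~3.5]{BO}, where it serves only to show that the tail is well defined. Our observation is that the whole theorem follows from it.

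Sections~\ref{sec_prelim} and~\ref{sec_op} contain the definitions and the identity, and Section~\ref{sec_main} contains the theorem and its proof. Section~\ref{sec_M}, which that proof does not use, examines the hypothesis on the measure. All references to statements in \cite{BO}, including the sign correction in Example~\ref{ex_sign}, concern the arXiv version of August 2022.

\section{Preliminaries}\label{sec_prelim}

\subsection{Notations}

We write $B(x,r)$ for open balls, $S^{d-1}$ for the unit sphere, and $\hat y:=y/|y|$ for $y\neq0$. The gradient and the Hessian matrix of $f$ are $\nabla f$ and $\hess f$. For a vector $V$ and a matrix $W$ we put $\nabla\cdot V:=\sum_i\partial_iV_i$ and $\hess\cdot W:=\sum_{i,j}\partial_i\partial_jW_{ij}$.

A \textbf{L\'evy measure} is a measure $m$ on $\real^d$ with $m(\{0\})=0$ and $\int(1\wedge|y|^2)\,m(\diff y)<\infty$. A \textbf{L\'evy kernel} is a family $\Pi(x,\cdot)$, $x\in\real^d$, of L\'evy measures such that $\Pi(\cdot,B)$ is Borel for every Borel set $B$.

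\subsection{Distribution theory}

A distribution is a continuous linear functional on $\test$. Measures act on functions by integration. Derivatives and products are defined by transposition,
\begin{equation}\label{eq_transp}
\langle\partial_iT,f\rangle:=-\langle T,\partial_if\rangle,\qquad \langle gT,f\rangle:=\langle T,gf\rangle,
\end{equation}
whenever the right-hand sides exist.

\section{L\'evy-type operators}\label{sec_op}

A \textbf{L\'evy-type operator} $(\cA,\domain)$ with characteristic triplet $(a,b,\Pi)$ acts by
\begin{equation}\label{eq_op}
\begin{split}
\cA f(x)={}&a(x)\cdot\nabla f(x)+\tfrac12\nabla\cdot b(x)\nabla f(x)\\
&+\int\big(f(x+y)-f(x)-y\cdot\nabla f(x)\bone_{\{|y|<1\}}\big)\,\Pi(x,\diff y).
\end{split}
\end{equation}
Here $a$ is a Borel vector field, $b$ is a Borel field of symmetric positive semidefinite matrices, and $\Pi$ is a L\'evy kernel. As in \cite{BO}, the formula presupposes that $\nabla\cdot b\nabla f$ is a function for $f\in\domain$. The Banach space on which $\cA$ acts will play no role.

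The next two definitions are taken from \cite[Defs.~3.1 and 3.4]{BO}.

\begin{definition}
A \textbf{convenient decomposition} $\pi=(\nu,\mu,\rho)$ is a splitting $\Pi=\nu+\mu+\rho$ into L\'evy kernels such that, for every $x$,
\begin{equation}\label{eq_conv}
\nu(x,\real^d)<\infty,\qquad \int(1\wedge|y|)\,\mu(x,\diff y)<\infty,\qquad \int(|y|\wedge|y|^2)\,\rho(x,\diff y)<\infty.
\end{equation}
Its drift correction, which is finite by \eqref{eq_conv}, is
\[
a_\pi(x):=-\int_{|y|<1}y\,(\nu+\mu)(x,\diff y)+\int_{|y|\geq1}y\,\rho(x,\diff y).
\]
\end{definition}

In \cite{BO} the three parts must also have continuous densities with respect to $\Pi$ that do not depend on $x$. We do not need this.

By \cite[Lem.~59.3]{Sato}, every L\'evy measure $m$ has a polar decomposition
\begin{equation}\label{eq_polar}
m(B)=\int_{S^{d-1}}\int_{(0,\infty)}\bone_B(r\xi)\,m_\xi(\diff r)\,m_o(\diff\xi),
\end{equation}
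with a finite measure $m_o$ and $\sigma$-finite measures $m_\xi$ depending measurably on $\xi$. We use this fact only to define the tails in their original form.

\begin{definition}
For a measure $\lambda$ on $(0,\infty)$ let $\overline\lambda(\diff s):=\lambda((s,\infty))\,\diff s$. Replacing each $m_\xi$ in \eqref{eq_polar} by $\overline{m_\xi}$ defines the \textbf{integrated radial tail} $\overline m$. Making this replacement twice defines the \textbf{double-integrated radial tail} $\dtail m$. The tails of a kernel are taken for each fixed $x$.
\end{definition}

These integrals make sense because $m_\xi((s,\infty))$ is right-continuous in $s$ and measurable in $\xi$, hence jointly measurable.

Let $g$ be a Borel function on $\real^d\setminus\{0\}$ that is either non-negative or bounded on bounded sets. Its \textbf{ray integral}
\[
Jg(r\xi):=\int_0^r g(s\xi)\,\diff s,\qquad r>0,\ \xi\in S^{d-1},
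\]
is a function of the same kind.

\begin{lemma}\label{lem_dual}
For every L\'evy measure $m$ and every Borel function $g\geq0$,
\begin{equation}\label{eq_dual}
\int g\,\diff\overline m=\int Jg\,\diff m\qquad\text{and}\qquad\int g\,\diff\dtail m=\int J^2g\,\diff m.
\end{equation}
\end{lemma}

\begin{proof}
For $\sigma$-finite $\lambda$, Tonelli's theorem on $\{0<s<r\}$ gives
\[
\int g(s\xi)\,\overline\lambda(\diff s)=\int Jg(r\xi)\,\lambda(\diff r).
\]
Take $\lambda=m_\xi$ and integrate against $m_o$ to get the first identity. The choice $\lambda=\overline{m_\xi}$ then gives $\int g\,\diff\dtail m=\int Jg\,\diff\overline m=\int J^2g\,\diff m$. Here $\overline{m_\xi}$ is $\sigma$-finite for $m_o$-almost every $\xi$, since $\int m_\xi((1/n,\infty))\,m_o(\diff\xi)=m(\{|y|>1/n\})<\infty$ for all $n$.
\end{proof}

The right-hand sides of \eqref{eq_dual} involve only $m$. Hence the tails do not depend on the polar decomposition, and the tails of a L\'evy kernel are measurable in $x$.

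\section{Infinitesimally invariant measures}

\subsection{The distributional equation}\label{sec_main}

We recall the terms of the equation from \cite[Def.~4.1]{BO}.

\begin{definition}
The \textbf{jump functionals} of a measure $\eta$ for a convenient decomposition $\pi$ are
\begin{align*}
\langle U^\pi(\eta),f\rangle&:=\iint\big(f(x+y)-f(x)\big)\,\nu(x,\diff y)\,\eta(\diff x),\\
\langle V_i^\pi(\eta),f\rangle&:=\iint f(x+y)\,\hat y_i\,\overline\mu(x,\diff y)\,\eta(\diff x),\\
\langle W_{ij}^\pi(\eta),f\rangle&:=\iint f(x+y)\,\hat y_i\hat y_j\,\dtail\rho(x,\diff y)\,\eta(\diff x),
\end{align*}
where the integral in $y$ is taken first. In accordance with \eqref{eq_transp} and the symmetry of $b$,
\begin{equation}\label{eq_terms}
\begin{aligned}
\langle-\nabla\cdot((a+a_\pi)\eta),f\rangle&=\int(a+a_\pi)\cdot\nabla f\,\diff\eta,\\
\langle\nabla\cdot b\nabla\eta,f\rangle&=\int\nabla\cdot b\nabla f\,\diff\eta,\\
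\langle-\nabla\cdot V^\pi(\eta),f\rangle&=\iint\hat y\cdot\nabla f(x+y)\,\overline\mu(x,\diff y)\,\eta(\diff x),\\
\langle\hess\cdot W^\pi(\eta),f\rangle&=\iint\hat y\cdot\hess f(x+y)\hat y\;\dtail\rho(x,\diff y)\,\eta(\diff x).
\end{aligned}
\end{equation}
The class $\cM(\cA,\pi)$ consists of those $\eta$ for which $U^\pi(\eta)$ and the four functionals in \eqref{eq_terms} are distributions. In particular, the five integrands in $x$ then belong to $L^1(\eta)$ for every $f\in\test$.
\end{definition}

Only this integrability will be used. The individual components $V_i^\pi(\eta)$ and $W_{ij}^\pi(\eta)$ need not be distributions.

\begin{theorem}[Behme and Oechsler]\label{thm_main}
Let $(\cA,\domain)$ be a L\'evy-type operator with triplet $(a,b,\Pi)$ and $\test\subset\domain$. Let $\pi$ be a convenient decomposition of $\Pi$, and let $\eta\in\cM(\cA,\pi)$. Then $\eta$ is infinitesimally invariant if and only if
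\begin{equation}\label{eq_main}
-\nabla\cdot((a+a_\pi)\eta)+\tfrac12\nabla\cdot b\nabla\eta+U^\pi(\eta)-\nabla\cdot V^\pi(\eta)+\hess\cdot W^\pi(\eta)=0
\end{equation}
in the sense of distributions.
\end{theorem}

\begin{proof}
Fix $f\in\test$ and $x\in\real^d$, and put $g_1(y):=\hat y\cdot\nabla f(x+y)$ and $g_2(y):=\hat y\cdot\hess f(x+y)\hat y$. Since $g_k(s\xi)$ is the $k$-th derivative of $s\mapsto f(x+s\xi)$, the fundamental theorem of calculus gives
\[
Jg_1(y)=f(x+y)-f(x),\qquad J^2g_2(y)=f(x+y)-f(x)-y\cdot\nabla f(x).
\]
Both $|g_1|$ and $|g_2|$ are bounded by a multiple of $h:=\bone_{B(0,R)}$ for some $R$. By \eqref{eq_conv}, the function $Jh=|y|\wedge R$ is $\mu(x,\cdot)$-integrable, and $J^2h\leq|y|(|y|\wedge R)$ is $\rho(x,\cdot)$-integrable. Lemma~\ref{lem_dual} therefore gives finite values for the positive and negative parts of $g_1$ and $g_2$. Subtracting them, we get
\[
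\int Jg_1\,\diff\mu(x,\cdot)=\int g_1\,\diff\overline\mu(x,\cdot),\qquad \int J^2g_2\,\diff\rho(x,\cdot)=\int g_2\,\diff\dtail\rho(x,\cdot).
\]
The integrand in \eqref{eq_op} equals both
\[
Jg_1(y)-y\cdot\nabla f(x)\bone_{\{|y|<1\}}\qquad\text{and}\qquad J^2g_2(y)+y\cdot\nabla f(x)\bone_{\{|y|\geq1\}}.
\]
Integrating the first form against $\nu+\mu$ and the second against $\rho$ yields
\begin{align*}
\cA f(x)={}&(a+a_\pi)(x)\cdot\nabla f(x)+\tfrac12\nabla\cdot b(x)\nabla f(x)+\int\big(f(x+y)-f(x)\big)\,\nu(x,\diff y)\\
&+\int g_1(y)\,\overline\mu(x,\diff y)+\int g_2(y)\,\dtail\rho(x,\diff y).
\end{align*}
As $\eta\in\cM(\cA,\pi)$, the five summands are $\eta$-integrable functions of $x$. Thus $\cA f\in L^1(\eta)$, and by \eqref{eq_terms} the number $\int\cA f\,\diff\eta$ is the left-hand side of \eqref{eq_main} applied to $f$. So \eqref{eq_inv} and \eqref{eq_main} are equivalent.
\end{proof}

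The preprint \cite{BO} prints $+\nabla\cdot V^\pi(\eta)$ in \eqref{eq_main}, but its proof uses this symbol for the functional $f\mapsto\sum_i\langle V_i^\pi(\eta),\partial_if\rangle$. By \eqref{eq_transp} that functional is $-\nabla\cdot V^\pi(\eta)$, so Theorem~\ref{thm_main} is the result established there. The minus sign already appears in the one-dimensional application in \cite[proof of Thm.~3.1]{Oe}. The following example shows that it is necessary.

\begin{example}\label{ex_sign}
Let $d=1$, $\eta(\diff x)=\ee^{-x}\bone_{\{x>0\}}\diff x$, and
\[
\cA f(x)=-xf'(x)+\int_0^\infty\big(f(x+y)-f(x)\big)\ee^{-y}\,\diff y.
\]
Then $\int\cA f\,\diff\eta=\int_0^\infty f(x)\big((1-x)+x-1\big)\ee^{-x}\,\diff x=0$, so $\eta$ is infinitesimally invariant. Take $\pi=(0,\Pi,0)$ and set $v(x):=x\ee^{-x}\bone_{\{x>0\}}$. We have $(a+a_\pi)\eta=-v$ and $V^\pi(\eta)=v$, and the other terms vanish. Equation \eqref{eq_main} reads $v'-v'=0$, whereas the opposite sign would give $2v'\neq0$.
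\end{example}

\subsection{On the hypothesis $\eta\in\cM(\cA,\pi)$}\label{sec_M}

It is left open in \cite[Sec.~4.3]{BO} whether an infinitesimally invariant measure can lie outside $\cM(\cA,\pi)$. This can happen if $\pi$ is badly chosen.

\begin{example}\label{ex_out}
Let $d=1$, $b=0$, and $a(x)=\bone_{\{x=0\}}+x^{-1}\bone_{\{x\geq1\}}$. Let $\Pi(x,\cdot)=x^{-2}\delta_{-x}$ for $x>0$ and $\Pi(x,\cdot)=0$ otherwise. For a test function $f$ we have $\cA f(0)=f'(0)$ and
\[
\cA f(x)=\frac{f(0)-f(x)+xf'(x)}{x^2}=G'(x)\quad\text{for }x>0,\qquad G(x):=\frac{f(x)-f(0)}{x}.
\]
The function $G$ is smooth, with $G(0)=f'(0)$, and it equals $-f(0)/x$ for large $x$. Hence $G'$ is integrable over $(0,\infty)$ with integral $-f'(0)$, and $\eta:=\delta_0+\bone_{\{x>0\}}\diff x$ is infinitesimally invariant. The decomposition $\pi=(\Pi,0,0)$ is convenient, and it has $(a+a_\pi)(x)=1/x$ for $x>0$. The first integral in \eqref{eq_terms} thus diverges whenever $f'(0)\neq0$, so $\eta\notin\cM(\cA,\pi)$.
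\end{example}

Splitting the jumps by a cut-off function removes the obstruction. The proof uses the classical carr\'e du champ $\cA(f^2)-2f\cA f$; see \cite{BGL} for background.

\begin{proposition}
Assume that $\test\subset\domain$, that $a$ is locally bounded, and that $b$ is continuously differentiable. Let $\chi:\real^d\to[0,1]$ be continuous, equal to $1$ near $0$, and supported in $B(0,1)$. Put $\pi:=((1-\chi)\Pi,0,\chi\Pi)$. Then a positive Radon measure $\eta$ is infinitesimally invariant if and only if it belongs to $\cM(\cA,\pi)$ and solves \eqref{eq_main}.
\end{proposition}

\begin{proof}
The decomposition $\pi$ is convenient. By Theorem~\ref{thm_main} it suffices to show that an infinitesimally invariant $\eta$ belongs to $\cM(\cA,\pi)$. For $f\in\test$,
\[
0\leq\Gamma f(x):=\int\big(f(x+y)-f(x)\big)^2\,\Pi(x,\diff y)=\big(\cA(f^2)-2f\cA f-\nabla f\cdot b\nabla f\big)(x).
\]
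As $b$ is positive semidefinite, it follows that $\Gamma f\in L^1(\eta)$.

Given $x_0$, choose a test function $\varphi$ that equals $1$ on $B(x_0,\frac14)$ and is supported in $B(x_0,\frac12)$. Choose also test functions $f_i$ with $f_i(x)=x_i$ on $B(x_0,2)$. Treating $|y|\geq1$ and $|y|<1$ separately, we find
\[
q(x):=\int(1\wedge|y|^2)\,\Pi(x,\diff y)\leq\Gamma\varphi(x)+\sum_{i=1}^d\Gamma f_i(x),\qquad x\in B(x_0,\tfrac14).
\]
So $q$ is locally $\eta$-integrable.

There is a constant $C$ with $|a_\pi(x)|\leq\nu(x,\real^d)\leq Cq(x)$. By Lemma~\ref{lem_dual}, the measure $\dtail\rho(x,\cdot)$ is carried by $B(0,1)$ and has mass $\frac12\int|y|^2\rho(x,\diff y)\leq q(x)$. Hence $(a+a_\pi)\eta$ and all $W^\pi_{ij}(\eta)$ are distributions of order zero. Moreover $V^\pi(\eta)=0$, and $\nabla\cdot b\nabla\eta$ is a distribution because $b$ is continuously differentiable.

It remains to treat $U^\pi(\eta)$. Let $K$ be compact, and let $\psi$ be a test function that equals $1$ on $K$ and has support $L$. For $f$ supported in $K$,
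\[
\int|f(x+y)-f(x)|\,\nu(x,\diff y)\leq\|f\|_\infty\big(2Cq(x)\bone_L(x)+\Gamma\psi(x)\big),
\]
since $|f|\leq\|f\|_\infty\psi^2$, and $f(x)=\psi(x)=0$ for $x\notin L$. The bracket is $\eta$-integrable, so $U^\pi(\eta)$ is a distribution of order zero.
\end{proof}

\end{document}
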